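\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\title[Fully faithful endofunctors]{Fully Faithful Endofunctors for Fano Varieties and Good Minimal Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Can the derived category of a smooth projective variety $X$ be equivalent to a proper full subcategory of itself? The orthogonal of such a subcategory would have zero Hochschild homology. Since phantom categories exist, this does not decide the question.

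We show that the answer is no, in every dimension, when $K_X$ or $-K_X$ is semiample. We also show that, on a Fano variety, the orthogonal of a nonzero quasi-phantom is never the derived category of a smooth projective variety. The proofs use an additive invariant of Higgs sheaves over the function field of $X$ and a comparison of motivic volumes.
\end{abstract}

\maketitle

\section{Introduction.}

A \emph{variety} is smooth, connected and projective over $\CC$, and $D(X)$ is the bounded derived category of coherent sheaves on $X$. Functors between such categories are exact and $\CC$-linear. A divisor is \emph{semiample} if a positive multiple of it is base point free.

Our main result is an ``injective implies surjective'' theorem for derived categories.

\begin{thm}\label{main}
Let $X$ be a variety such that $K_X$ or $-K_X$ is semiample. Then every fully faithful functor $D(X)\to D(X)$ is an equivalence.
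\end{thm}

This covers all Fano and weak Fano varieties, all canonically polarized varieties, and more generally all smooth good minimal models. It has the following consequence of Cantor--Bernstein type.

\begin{cor}\label{CB}
Let $X$ be as in Theorem \ref{main} and let $Y$ be any variety. If $D(X)\to D(Y)$ and $D(Y)\to D(X)$ are fully faithful, then both are equivalences.
\end{cor}

When the target is Fano, the source need not be assumed equal to the target, or even of the same dimension.

\begin{thm}\label{fano}
Let $Y$ be a Fano variety, $X$ any variety, and $\Phi:D(X)\to D(Y)$ a fully faithful functor. If $\dim H^*(X,\QQ)=\dim H^*(Y,\QQ)$, then $\Phi$ is an equivalence and $X\simeq Y$.
\end{thm}

Both theorems rest on the following statement, which has no positivity assumption.

\begin{thm}\label{key}
Let $X$, $Y$ be varieties of the same dimension, let $\Phi:D(X)\to D(Y)$ be fully faithful, and let $m\ge1$. Then $\Phi$ induces injective linear maps
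\[
\sigma:H^0(X,\omega_X^{m})\to H^0(Y,\omega_Y^{m}),\qquad
\rho:H^0(Y,\omega_Y^{-m})\to H^0(X,\omega_X^{-m}).
\]
If the image of $\sigma$ or the image of $\rho$ has no base point, then $\Phi$ is an equivalence.
\end{thm}

\subsection{Phantoms and canonical rings.}

The image of a fully faithful functor $D(X)\to D(Y)$ is an admissible subcategory \cite{BV}. Hochschild homology is additive in semiorthogonal decompositions \cite{Ku}, and its total dimension for $D(X)$ is $\dim H^*(X,\QQ)$. So in Theorems \ref{main} and \ref{fano} the orthogonal of the image has zero Hochschild homology. We call such a subcategory a \emph{quasi-phantom}, with no condition on its Grothendieck group.

Kuznetsov \cite{Ku} conjectured that quasi-phantoms are zero, which would give Theorem \ref{main} for all varieties. This conjecture fails for surfaces of general type and their products \cite{BBS}, \cite{BBKS}, \cite{GO}, and for a rational surface \cite{Kr}. In particular, some varieties covered by Theorem \ref{main} do contain nonzero quasi-phantoms.

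Theorem \ref{main} is known when $D(X)$ has no semiorthogonal decomposition. This is the case if $\omega_X$ is trivial, by Bridgeland \cite{Br}, or globally generated, by Kawatani and Okawa \cite{KO}. Such an argument cannot apply to Fano varieties or to minimal surfaces with $p_g=q=0$, since there $\cO_X$ is exceptional.

For an equivalence $\Phi$, Theorem \ref{key} is the invariance of the canonical and anticanonical rings, see \cite{Or2}, \cite{Hu}, and Theorem \ref{fano} is the reconstruction theorem of Bondal and Orlov \cite{BO}. Both use that $\Phi$ commutes with the Serre functors. A fully faithful functor only gives a morphism $\theta$ comparing them, and our main task is to show that $\theta$ is not nilpotent. Kawamata \cite[Question 2.6]{Ka} asked how the canonical divisors compare in this situation. We shall use the following result of Olander.

\begin{thm}[\cite{Ol}]\label{olander}
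If there is a fully faithful functor $D(X)\to D(Y)$, then $\dim X\le\dim Y$.
\end{thm}

\subsection{Open problems.}

We do not settle the question for arbitrary varieties. We expect that Theorem \ref{main} holds without semiampleness, but our argument gives no control along the stable base locus, see Remark \ref{baselocus}. We also do not know whether the first conclusion of Theorem \ref{fano} holds for every variety $Y$.

\section{Kernels and pluricanonical sections.}\label{kernels}

We first deduce Theorem \ref{main} and Corollary \ref{CB} from Theorem \ref{key}. Then we construct $\sigma$ and $\rho$ and prove the last assertion of Theorem \ref{key}.

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{CB}]
If $X=Y$, then $\sigma$ and $\rho$ are injective endomorphisms of finite dimensional vector spaces, so they are surjective. Theorem \ref{main} follows by choosing $m$ such that $|mK_X|$ or $|-mK_X|$ is base point free.

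In Corollary \ref{CB} the composite $D(X)\to D(Y)\to D(X)$ is therefore an equivalence. Hence the second functor is essentially surjective, and both are equivalences.
\end{proof}

Let $\Phi:D(X)\to D(Y)$ be fully faithful. By \cite{Or1} and \cite{BV} it is the Fourier--Mukai functor of a kernel $P\in D(X\times Y)$. Write $p$, $q$ for the projections to $X$, $Y$, and $P_x=\Phi(\cO_x)$. The left and right adjoints $L$ and $R$ of $\Phi$ have the kernels
\[
P^\vee\otimes q^*\omega_Y[\dim Y],\qquad P^\vee\otimes p^*\omega_X[\dim X].
\]
From now on a functor stands for its kernel, composition means convolution, and a morphism of functors is a morphism of kernels. The adjunctions hold in this sense \cite{CW}. We denote the units and counits by
\[
\eta:\id_Y\to\Phi L,\quad \varepsilon:L\Phi\to\id_X,\quad
\eta':\id_X\to R\Phi,\quad \varepsilon':\Phi R\to\id_Y .
\]
The morphisms $\varepsilon$ and $\eta'$ are isomorphisms, because their cones send every skyscraper sheaf to zero. By the formulas for the kernels, the Serre functors satisfy $S_XL\simeq RS_Y$. Hence
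\begin{equation}\label{serre}
RS_Y\Phi\simeq S_X .
\end{equation}

Assume now that $\dim X=\dim Y=n$. The case $n=0$ is trivial, so let $n\ge1$. Let $T_X$, $T_Y$ be the tensor products with $\omega_X$, $\omega_Y$. Then $T_XL\simeq RT_Y$, and $\varepsilon'$ gives a morphism
\[
\gamma:\Phi T_XL\simeq\Phi RT_Y\longrightarrow T_Y .
\]
Put
\[
\theta=(\gamma\Phi)\circ(\Phi T_X\varepsilon^{-1}):\ \Phi T_X\longrightarrow T_Y\Phi .
\]
This is a morphism $P\otimes p^*\omega_X\to P\otimes q^*\omega_Y$. Since $R\varepsilon'$ is inverse to $\eta'R$,
\begin{equation}\label{Rtheta}
R\theta\ \text{ is an isomorphism.}
\end{equation}
Composing $m$ twists of $\theta$ we obtain $\theta^m:\Phi T_X^m\to T_Y^m\Phi$.

By adjunction, $u\mapsto\Phi u$ is a bijection from $\Hom(T_X^m,\id_X)=H^0(X,\omega_X^{-m})$ onto $\Hom(\Phi T_X^m,\Phi)$. So for $t\in H^0(Y,\omega_Y^{-m})$ there is a unique section $\rho(t)$ with
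\begin{equation}\label{rho}
q^*t\circ\theta^m=p^*\rho(t)\ :\ P\otimes p^*\omega_X^m\longrightarrow P .
\end{equation}

For $s\in H^0(X,\omega_X^m)$ let $\sigma(s)\in\Hom(\id_Y,T_Y^m)=H^0(Y,\omega_Y^m)$ be the composite
\begin{equation}\label{sigmadef}
\id_Y\xrightarrow{\ \eta\ }\Phi L\xrightarrow{\ s\ }\Phi T_X^mL
\xrightarrow{\theta^{m-1}}T_Y^{m-1}\Phi T_XL\xrightarrow{\ \gamma\ }T_Y^m .
\end{equation}
Compose \eqref{sigmadef} with $\Phi$ on the right. The triangle identity $\eta\Phi=\Phi\varepsilon^{-1}$ and the definition of $\theta$ give
\begin{equation}\label{sigma}
q^*\sigma(s)=\theta^m\circ p^*s\ :\ P\longrightarrow P\otimes q^*\omega_Y^m .
\end{equation}

\begin{lem}\label{criterion}
Let $x\in X$ and $y\in Y$ be closed points.
\begin{enumerate}
\item If $\sigma(s)(y)\ne0$ for some $s$, then $\cO_y$ is a direct summand of $\Phi L(\cO_y)$.
\item If $\rho(t)(x)\ne0$ for some $t$, then $\theta$ induces an isomorphism $\theta_x:P_x\to P_x\otimes\omega_Y$.
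\item If the image of $\sigma$ or of $\rho$ has no base point, then $\Phi$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Evaluated at $\cO_y$, the composite \eqref{sigmadef} is an isomorphism that factors through $\Phi L(\cO_y)$.

(2) We trivialize $\omega_X$ at $x$. By \eqref{rho}, $t\circ\theta_x^m$ is a nonzero scalar endomorphism of $P_x$, so $\theta_x$ has a left inverse. The endomorphism ring of $P_x\otimes\omega_Y$ is $\CC$, so this object is indecomposable. Hence $\theta_x$ is an isomorphism.

(3) Let $B$ be right orthogonal to the image of $\Phi$. If the image of $\sigma$ has no base point, then $\Hom^*(\cO_y,B)=0$ for all $y$ by (1). Thus $B=0$ and $\Phi$ is an equivalence.

If the image of $\rho$ has no base point, we apply (2) and Bridgeland's criterion \cite[Theorem 1.1]{Br}: a fully faithful Fourier--Mukai functor is an equivalence if $P_x\simeq P_x\otimes\omega_Y$ for all $x$.
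\end{proof}

To prove Theorem \ref{key} it remains to show that $\sigma$ and $\rho$ are injective.

\section{An additive invariant of Higgs sheaves.}\label{higgs}

We keep the assumption $\dim X=\dim Y=n$. Let $k=\CC(X)$ and fix a $k$-basis $\partial_1,\dots,\partial_n$ of the derivations of $k$ over $\CC$. For a complex scheme $V$ we write $V_k$ for its base change to $k$.

\subsection{Kodaira--Spencer classes.}

Each $\partial_i$ extends to a derivation of $\cO_{V_k}$ that kills $\cO_V$. For a quasi-coherent sheaf $F$ on $V_k$, let $J_iF$ be the sheaf $F\oplus F$ with the module structure
\[
g\cdot(u,v)=(gu,\ gv+\partial_i(g)u).
\]
The functor $J_i$ is exact, and there is a natural exact sequence
\begin{equation}\label{jets}
0\to F\to J_iF\to F\to0 .
\end{equation}
Applied termwise to a complex $F$, it defines a morphism $\kappa_i(F):F\to F[1]$, which is a component of the Atiyah class \cite{Il}. Put
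\[
\kappa(F)=\kappa_1(F)\cdots\kappa_n(F)\in\Ext^n(F,F).
\]

The sequence \eqref{jets} commutes with flat pull-backs, direct images and tensor products with vector bundles, provided that the morphisms and the bundles are defined over $\CC$. It also commutes with the \v Cech complex of an affine cover defined over $\CC$. Therefore $\kappa$ commutes, up to sign, with derived direct images and Fourier--Mukai functors defined over $\CC$.

For $F\in D(Y_k)$ and a morphism $\varphi:F\to F\otimes\omega_Y$ we define
\[
\tau(F,\varphi)=\Tr\bigl(\varphi\circ\kappa(F)\bigr)\in H^n(Y_k,\omega_{Y_k})=k .
\]
This is the Serre duality pairing of $\varphi$ and $\kappa(F)$. If $F$ is a coherent sheaf, we call $(F,\varphi)$ a \emph{Higgs sheaf}. It is \emph{nilpotent} on an open set if some iterate $\varphi^j:F\to F\otimes\omega_Y^j$ vanishes there.

\begin{lem}\label{additive}
The invariant $\tau$ is additive in short exact sequences of Higgs sheaves. For $F\in D(Y_k)$ and $\varphi:F\to F\otimes\omega_Y$ we have
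\[
\tau(F,\varphi)=\sum_j\pm\,\tau\bigl(\cH^j(F),\cH^j(\varphi)\bigr).
\]
\end{lem}

\begin{proof}
We use the additivity of traces \cite[V.3.7]{Il}: if $F$ has a finite filtration with perfect graded pieces, and $u:F\to F\otimes\omega_Y[n]$ is a morphism of the filtered derived category, then $\Tr u=\sum_j\Tr(\mathrm{gr}_ju)$. Here all bounded coherent complexes are perfect, because $Y_k$ is smooth.

For the first assertion we filter $F$ by the given Higgs subsheaf, which $\varphi$ preserves. For the second we use the filtration by canonical truncations. It defines a functor from the derived category to the filtered derived category, so $\varphi$ lifts in this case too.

Since $J_i$ is exact, \eqref{jets} is a sequence of filtered complexes whose graded pieces are the sequences \eqref{jets} of the $\mathrm{gr}_jF$. Hence $\kappa_i(F)$ lifts to the filtered derived category and induces $\kappa_i(\mathrm{gr}_jF)$. We apply the additivity of traces to the composite of these lifts.
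\end{proof}

\subsection{A vanishing lemma.}

In the next lemma it is essential that $U$ be defined over $\CC$.

\begin{lem}\label{vanishing}
Let $(F,\varphi)$ be a Higgs sheaf on $Y_k$. Suppose that it is nilpotent on $U_k$ for some dense open subset $U\subset Y$. Then $\tau(F,\varphi)=0$.
\end{lem}

\begin{proof}
Suppose first that $F$ is supported on $Z_k$, where $Z\subsetneq Y$ is closed and reduced. We argue by induction on $\dim Z$, the case $Z=\emptyset$ being trivial. The subsheaves $I_Z^jF$ are stable under $\varphi$, so by Lemma \ref{additive} we may assume that $I_ZF=0$.

Let $f:Z'\to Y$ be the disjoint union of projective resolutions of the irreducible components of $Z$. Let $G=f^*F$ be the underived pull-back. It carries a morphism $G\to G\otimes f^*\omega_Y$, which induces a morphism $\varphi':Rf_*G\to Rf_*G\otimes\omega_Y$.

The components of $Z'_k$ are smooth and projective of dimension less than $n$, and $G$ is a sheaf. Hence $\Ext^n(G,G)=0$. It follows that $\kappa(G)=0$, so $\kappa(Rf_*G)=0$ and
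\[
\tau(Rf_*G,\varphi')=0 .
\]

The morphism $Z'\to Z$ is an isomorphism outside a closed subset $Z_1\subset Z$ of smaller dimension. The Higgs sheaves $R^jf_*G$ with $j>0$ are supported on $(Z_1)_k$. So are the kernel and the cokernel of the morphism of Higgs sheaves $F\to f_*G$. By induction $\tau$ vanishes on all of them, and Lemma \ref{additive} gives
\[
\tau(F,\varphi)=\tau(f_*G,\cH^0(\varphi'))=\pm\,\tau(Rf_*G,\varphi')=0 .
\]

In general, suppose that $\varphi^M=0$ on $U_k$ and put $F_j=\ker\varphi^j$. Then $\varphi(F_j)\subset F_{j-1}\otimes\omega_Y$. Thus $\varphi$ induces zero on each $F_j/F_{j-1}$, and $\tau(F_M,\varphi)=0$. The quotient $F/F_M$ is supported on $(Y\setminus U)_k$, so the first case applies to it.
\end{proof}

\subsection{Proof of Theorem \ref{key}.}

Let $\xi\in X_k$ be the $k$-rational point given by the generic point of $X$. The functor $\Phi_k$ with kernel $P_k$ is fully faithful, since $\eta'$ remains an isomorphism after base change. The object $P_\xi=\Phi_k(\cO_\xi)$ is the restriction of $P$ to the generic fibre $Y_k$ of $p$. Trivializing $\omega_X$ at $\xi$, we obtain from $\theta$ a morphism
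\[
\theta_\xi:P_\xi\to P_\xi\otimes\omega_Y ,
\]
which is nonzero by \eqref{Rtheta}.

We claim that $\kappa(P_\xi)$ spans $\Ext^n(P_\xi,P_\xi)$. The maximal ideal of $\xi$ is generated by the functions $h\otimes1-1\otimes h$, where $h$ is regular on an affine open subset of $X$. Such a function acts on $J_i\cO_\xi$ by $(u,v)\mapsto(0,-\partial_i(h)u)$. So under the identifications
\[
\Ext^1(\cO_\xi,\cO_\xi)=T_\xi X_k=\mathrm{Der}_\CC(k)
\]
the class $\kappa_i(\cO_\xi)$ is $\pm\partial_i$. The algebra $\Ext^*(\cO_\xi,\cO_\xi)$ is the exterior algebra on $\Ext^1$. Hence $\kappa(\cO_\xi)$ spans the line $\Ext^n(\cO_\xi,\cO_\xi)$. The claim follows, because $\Phi_k$ is fully faithful and commutes with $\kappa$ up to sign.

Serre duality now gives $\tau(P_\xi,\theta_\xi)\ne0$. By Lemmas \ref{additive} and \ref{vanishing},
\begin{equation}\label{nonnilp}
\theta_\xi^m\big|_{U_k}\ne0\quad\text{for every $m\ge1$ and every dense open }U\subset Y .
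\end{equation}

Suppose that $t\ne0$ and $\rho(t)=0$. By \eqref{rho}, $\theta_\xi^m$ vanishes on $U_k$ for $U=\{t\ne0\}$. This contradicts \eqref{nonnilp}.

Suppose that $s\ne0$ and $\sigma(s)=0$. As $s$ is invertible at the generic point of $X$, \eqref{sigma} gives $\theta_\xi^m=0$, which again contradicts \eqref{nonnilp}.

Thus $\rho$ and $\sigma$ are injective, and Lemma \ref{criterion} completes the proof. \qed

\begin{rem}\label{baselocus}
Let $\Phi$ be a fully faithful endofunctor of $D(X)$, with $X$ arbitrary. Then $\sigma$ and $\rho$ are bijective for all $m$. By Lemma \ref{criterion}, every object orthogonal to the image of $\Phi$ is supported on the stable base locus of $K_X$. Likewise, $P_x\simeq P_x\otimes\omega_X$ for every $x$ outside the stable base locus of $-K_X$.
\end{rem}

\section{Motivic volumes and Betti numbers.}\label{volumes}

Let $\beta\in\ZZ[u]$ denote the virtual Poincar\'e polynomial of complex algebraic sets. It is additive, and $\beta(X)=\sum b_i(X)u^i$ for a variety $X$. If $V$ is nonempty, the leading coefficient of $\beta(V)$ is positive.

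Let $f:Z\to X$ be a birational morphism of varieties with $K_{Z/X}=\sum_{i\in I}a_iE_i$, where $\sum E_i$ has simple normal crossings and $a_i\ge0$. For $J\subset I$, let $E_J^\circ$ be the set of points of $Z$ lying on $E_i$ exactly for $i\in J$. The change of variables formula of motivic integration, due to Kontsevich, Denef--Loeser \cite{DL} and Batyrev \cite{Ba}, gives
\begin{equation}\label{change}
\beta(X)=\sum_{J\subset I}\beta(E_J^\circ)\prod_{j\in J}\frac{u^2-1}{u^{2a_j+2}-1}.
\end{equation}

The next lemma compares two such formulas with ordered multiplicities. Comparisons of this kind appear in Wang \cite{Wa}, for $p$-adic volumes, and in Fukui, Kurdyka and Parusi\'nski \cite[Theorem 4.5]{FKP}, for real modifications.

\begin{lem}\label{betti}
Let $f:Z\to X$ and $g:Z\to Y$ be birational morphisms of varieties of dimension $n$. Suppose that $K_{Z/X}-K_{Z/Y}$ is effective and nonzero. Then there is $e\le n$ such that
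\[
b_i(X)=b_i(Y)\ \text{ for }i<e,\qquad b_e(X)<b_e(Y).
\]
\end{lem}

\begin{proof}
Blowing up $Z$ replaces $K_{Z/X}-K_{Z/Y}$ by its pull-back. So we may assume that $K_{Z/X}=\sum a_iE_i$ and $K_{Z/Y}=\sum a'_iE_i$, where $\sum E_i$ has simple normal crossings, $a_i\ge a'_i$ for all $i$, and $a_l>a'_l$ for some $l$.

For large real $u$, we have $\beta(E_J^\circ)(u)>0$ whenever $E_J^\circ\ne\emptyset$. Then each term of \eqref{change} for $X$ is at most the corresponding term for $Y$, and the inequality is strict for $J=\{l\}$. Hence $\beta(Y)-\beta(X)$ is nonzero with positive leading coefficient. We conclude by Poincar\'e duality.
\end{proof}

A Fourier--Mukai functor need not preserve the grading of cohomology. The following lemma lets us use Lemma \ref{betti} all the same.

\begin{lem}\label{rank}
Let $V$ be a variety of dimension $n$, let $c\in H^2(V,\QQ)$, and let $0\le e\le n$. Then multiplication by $c^{n-e}$ on $H^*(V,\QQ)$ satisfies
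\[
\rk(c^{n-e})\le b_e(V)+2\sum_{i<e}b_i(V).
\]
Equality holds if $c$ or $-c$ is ample.
\end{lem}

\begin{proof}
The operator maps $H^i$ to $H^{i+2n-2e}$, which has dimension $b_{2e-i}$. On $H^i$ its rank is therefore at most $b_i$ for $i\le e$, at most $b_{2e-i}$ for $e<i\le2e$, and zero for $i>2e$. If $\pm c$ is ample, the hard Lefschetz theorem shows that it is injective on $H^i$ for $i\le e$ and surjective onto $H^{i+2n-2e}$ for $i\ge e$.
\end{proof}

\section{Proof of Theorem \ref{fano}.}

Let $n=\dim Y$. A kernel acts on rational cohomology through its Mukai vector, and this action is compatible with composition \cite[Chapter 5]{Hu}. Since $R\Phi\simeq\id_X$, the map $\Phi^H:H^*(X,\QQ)\to H^*(Y,\QQ)$ has the left inverse $R^H$. By assumption the two spaces have the same dimension, so $R^H=(\Phi^H)^{-1}$.

By \eqref{serre}, the operators
\[
(-1)^{\dim X}\exp c_1(\omega_X)\qquad\text{and}\qquad(-1)^n\exp c_1(\omega_Y)
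\]
are conjugate. Comparing eigenvalues shows that the signs agree. Taking logarithms, we find that
\begin{equation}\label{conj}
\rk\bigl(c_1(\omega_X)^j\bigr)=\rk\bigl(c_1(\omega_Y)^j\bigr)\qquad\text{for all }j\ge0 .
\end{equation}
Since $c_1(\omega_Y)^n\ne0$, this gives $\dim X\ge n$. By Theorem \ref{olander}, $\dim X=n$. We may assume that $n\ge1$.

Choose $m$ such that $\omega_Y^{-m}$ is very ample, and embed $Y$ in $\PP^N$ by a basis $t_0,\dots,t_N$ of its sections. By Theorem \ref{key}, the sections $\rho(t_0),\dots,\rho(t_N)$ are linearly independent. They define a morphism $\psi:X^\circ\to\PP^N$ on the dense open complement $X^\circ$ of their common zeros.

\begin{lem}\label{birational}
The morphism $\psi$ is injective and takes values in $Y$. In particular it defines a birational map from $X$ to $Y$.
\end{lem}

\begin{proof}
Let $x\in X^\circ$. By Lemma \ref{criterion}, $\theta_x$ is an isomorphism. Let $t$ be a linear form vanishing at $\psi(x)$, that is, $\rho(t)(x)=0$. By \eqref{rho}, multiplication by $t$ is zero on $P_x$, so $t$ vanishes on $\Supp P_x$. Since $P_x\ne0$, it follows that $\psi(x)\in Y$ and $\Supp P_x=\{\psi(x)\}$.

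If $A$ and $B$ are nonzero objects of $D(Y)$ supported at the same closed point, then $\Hom^*(A,B)\ne0$. Indeed, there is a nonzero map from the highest cohomology sheaf of $A$ to the lowest one of $B$, and it gives a nonzero morphism from $A$ to a shift of $B$. But $\Hom^*(P_x,P_{x'})=0$ for $x\ne x'$. Hence $\psi$ is injective. It is birational because $\dim X=\dim Y$ and the characteristic is zero.
\end{proof}

Let $f:Z\to X$ be a resolution that makes the base ideal of the $\rho(t_i)$ invertible, equal to $\cO_Z(-F)$ with $F\ge0$. Then $g=\psi\circ f:Z\to Y$ is a birational morphism, and
\[
f^*(-mK_X)\sim g^*(-mK_Y)+F,\qquad\text{that is,}\qquad mK_{Z/X}\sim mK_{Z/Y}+F .
\]
The divisor $mK_{Z/X}$ is effective and $f$-exceptional, so it is the only member of its linear system. Therefore
\[
m\,(K_{Z/X}-K_{Z/Y})=F
\]
as divisors.

Suppose that $F\ne0$, and let $e$ be given by Lemma \ref{betti}. By Lemma \ref{rank},
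\begin{align*}
\rk\bigl(c_1(\omega_X)^{n-e}\bigr)&\le b_e(X)+2\sum_{i<e}b_i(X)\\
&<b_e(Y)+2\sum_{i<e}b_i(Y)=\rk\bigl(c_1(\omega_Y)^{n-e}\bigr).
\end{align*}
This contradicts \eqref{conj}.

Thus $F=0$, which means that the image of $\rho$ has no base point. By Theorem \ref{key}, $\Phi$ is an equivalence. Moreover $X^\circ=X$, and the injective birational morphism $\psi:X\to Y$ is an isomorphism by Zariski's main theorem. \qed

\begin{thebibliography}{99}

\bibitem{Ba} V. Batyrev, \emph{Stringy Hodge numbers of varieties with Gorenstein canonical singularities}, Integrable Systems and Algebraic Geometry (Kobe/Kyoto, 1997), World Scientific, 1998, 1--32.

\bibitem{BBKS} C. B\"ohning, H.-C. Graf von Bothmer, L. Katzarkov, P. Sosna, \emph{Determinantal Barlow surfaces and phantom categories}, J. Eur. Math. Soc. \textbf{17} (2015), 1569--1592.

\bibitem{BBS} C. B\"ohning, H.-C. Graf von Bothmer, P. Sosna, \emph{On the derived category of the classical Godeaux surface}, Adv. Math. \textbf{243} (2013), 203--231.

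\bibitem{BO} A. Bondal, D. Orlov, \emph{Reconstruction of a variety from the derived category and groups of autoequivalences}, Compositio Math. \textbf{125} (2001), 327--344.

\bibitem{BV} A. Bondal, M. Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003), 1--36.

\bibitem{Br} T. Bridgeland, \emph{Equivalences of triangulated categories and Fourier--Mukai transforms}, Bull. London Math. Soc. \textbf{31} (1999), 25--34.

\bibitem{CW} A. C\u ald\u araru, S. Willerton, \emph{The Mukai pairing, I: a categorical approach}, New York J. Math. \textbf{16} (2010), 61--98.

\bibitem{DL} J. Denef, F. Loeser, \emph{Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. \textbf{135} (1999), 201--232.

\bibitem{FKP} T. Fukui, K. Kurdyka, A. Parusi\'nski, \emph{Inverse function theorems for arc-analytic homeomorphisms}, arXiv preprint, 2010.

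\bibitem{GO} S. Gorchinskiy, D. Orlov, \emph{Geometric phantom categories}, Publ. Math. IH\'ES \textbf{117} (2013), 329--349.

\bibitem{Hu} D. Huybrechts, \emph{Fourier--Mukai Transforms in Algebraic Geometry}, Oxford University Press, 2006.

\bibitem{Il} L. Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. \textbf{239}, Springer, 1971.

\bibitem{Ka} Y. Kawamata, \emph{Birational geometry and derived categories}, arXiv:1710.07370.

\bibitem{KO} K. Kawatani, S. Okawa, \emph{Nonexistence of semiorthogonal decompositions and sections of the canonical bundle}, arXiv:1508.00805.

\bibitem{Kr} J. Krah, \emph{A phantom on a rational surface}, Invent. Math. \textbf{235} (2024), 1009--1018.

\bibitem{Ku} A. Kuznetsov, \emph{Hochschild homology and semiorthogonal decompositions}, arXiv:0904.4330.

\bibitem{Ol} N. Olander, \emph{Fully faithful functors and dimension}, arXiv preprint, 2021.

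\bibitem{Or1} D. Orlov, \emph{Equivalences of derived categories and K3 surfaces}, J. Math. Sci. \textbf{84} (1997), 1361--1381.

\bibitem{Or2} D. Orlov, \emph{Derived categories of coherent sheaves and equivalences between them}, Russian Math. Surveys \textbf{58} (2003), 511--591.

\bibitem{Wa} C.-L. Wang, \emph{On the topology of birational minimal models}, J. Differential Geom. \textbf{50} (1998), 129--146.

\end{thebibliography}
\end{document}
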